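\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\fS}{\mathfrak S}
\newcommand{\bfi}{{\bf i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mi}{\operatorname{Mas}}
\newcommand{\sfl}{\operatorname{sf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sp}{\operatorname{Spec}}
\newcommand{\Spe}{\operatorname{Spec}_{\rm ess}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\theoremstyle{plain}
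\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\allowdisplaybreaks

\title[Maslov index at all energies]{Counting spectrum via the Maslov index at all energies and for arbitrary self-adjoint extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Maslov index, spectral shift function, self-adjoint extensions, Duistermaat index, Schr\"odinger operators}

\begin{abstract}
We compute the relative counting function of two self-adjoint extensions of a symmetric operator, that is, their spectral shift function, via the Maslov index. At almost every energy, including the essential spectrum, it is the mean of the Maslov index of a path of boundary conditions over a circle of reference planes. The defect numbers may be infinite, the operators need not be semibounded, and we assume only what is needed to write down the trace formula. As a consequence we prove the bound on the spectral shift conjectured by Berkolaiko, Cox, Latushkin and Sukhtaiev, and extend it to infinite defect numbers. Finally, for $\theta$-periodic Schr\"odinger operators with real matrix potentials we find all the values that the counting functions can take at finitely many $\theta$.
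\end{abstract}
\maketitle

\section{Introduction}
The Maslov index carries Sturm's oscillation theory over to systems and to partial differential operators. Eigenvalues appear as intersections of two Lagrangian planes, one formed by the boundary conditions and the other by the boundary values of solutions, and are counted by a homotopy argument \cite{B56,BF98,F04}. Jones, Latushkin and Sukhtaiev \cite{JLS} applied this idea to a variation of the boundary conditions. Let $H_\theta=-\partial_x^2+V$ act on $[a,b]$, with a real symmetric $V\in L^\infty([a,b],\R^{n\times n})$ and the conditions
\begin{equation}\label{bc}
u(b)=e^{\bfi\theta}u(a),\quad u'(b)=e^{\bfi\theta}u'(a),
\end{equation}
and let $N(r,\theta)$ be the number of its eigenvalues below $r$. Their main result \cite[Theorem 3.2]{JLS}, written with the complex Maslov index (one half of the real one), is
\begin{equation}\label{jls}
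N(r,\theta_2)-N(r,\theta_1)=\mi(\cL_\theta|_{\theta_1\le\theta\le\theta_2},\cM_r).
\end{equation}
Here $\cL_\theta$ is the plane defined by \eqref{bc}, and $\cM_r$ consists of the boundary values of the solutions to $-u''+Vu=ru$. They deduced that the difference in \eqref{jls} is at most $n$ in absolute value if $0<\theta_1<\theta_2<\pi$.

Formulas of this type are now known for elliptic operators \cite{LS18}, metric graphs \cite{LS20} and singular Sturm--Liouville systems \cite{HPW}; for abstract spectral flow formulas see \cite{BF98,BZ18}. Berkolaiko, Cox, Latushkin and Sukhtaiev \cite{BCLS} treated any two self-adjoint extensions of a semibounded operator with finite defect numbers. Below the essential spectrum they bounded the difference of the counting functions by two Duistermaat indices, and they conjectured \cite[Section 1.3]{BCLS} that the same bounds hold for Krein's spectral shift function at all real energies. These counting formulas stop at the essential spectrum. Inside it the difference need not be an integer, and there need not be a Lagrangian plane $\cM_r$.

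In this paper we extend \eqref{jls} to all energies. Let $H_0,H_1$ be self-adjoint extensions of a symmetric operator $S$, and let $\cI\subset\R$ be an open interval. The role of $N(r,H_1)-N(r,H_0)$ is played by a function $\nu$ such that
\begin{equation}\label{trace}
\Tr\big(f(H_1)-f(H_0)\big)=-\int_\cI f'(r)\nu(r)\,dr,\quad f\in C_c^\infty(\cI);
\end{equation}
thus $-\nu$ is the spectral shift function. We assume only that the operators under the trace in \eqref{trace} are of trace class. For nonreal $z$, the boundary values of the solutions at $z$ and $\bar z$ define a complex structure. Rotating the initial boundary condition with it gives a circle of Lagrangian planes $\cX_z^\varphi$, $0<\varphi<2\pi$. Our main result, Theorem \ref{main}, says that for any admissible path $\cL_t$ of boundary conditions leading from $H_0$ to $H_1$ one can take
\begin{equation}\label{i1}
\nu(r)=\frac1{2\pi}\int_0^{2\pi}\lim_{\eps\downarrow0}\mi\big(\cL_t|_{0\le t\le1},\cX_{r+\bfi\eps}^\varphi\big)\,d\varphi\quad\text{for a.e. }r\in\cI.
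\end{equation}
Admissible paths always exist, and for finite defect numbers every continuous path is admissible. Off the spectrum the planes $\cX_{r+\bfi\eps}^\varphi$ all tend to $\cM_r$, and \eqref{i1} reduces to \eqref{jls}.

For semibounded operators we deduce, see Corollary \ref{conj}, that
\begin{equation}\label{i2}
-\iota_-\le\nu(r)\le\iota_+\quad\text{for a.e. }r,
\end{equation}
where $\iota_\pm$ depend only on the Lagrangian planes of $H_0$, $H_1$ and the Friedrichs extension. For finite defect numbers they are the Duistermaat indices, so \eqref{i2} is the conjecture of \cite{BCLS}. In that case it can also be derived from \cite[Theorem 1.3]{BCLS} and Krein's estimate for finite rank perturbations. Our proof covers infinite defect numbers as well, where the resolvent difference need not be of trace class, or even compact.

In addition, we obtain the optimal form of the bound in \cite{JLS}. Let $0\le\theta_1<\dots<\theta_m\le\pi$. By Theorem \ref{range}, nonnegative integers $N_1,\dots,N_m$ are the values $N(r,\theta_j)$ for some potential if and only if
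\begin{equation}\label{i3}
T:=\sum\nolimits_{j=1}^{m-1}|N_{j+1}-N_j|\le n,\quad\text{and $N_m$ is even if $T=n$.}
\end{equation}
The parity condition improves half of the interlacing inequalities that \cite{BCLS} gives for these operators.

The analytic side of our method comes from spectral shift theory. Gesztesy and Makarov \cite{GM} wrote the spectral shift function of a trace class perturbation as an average of indices of pairs of projections. Pushnitski \cite{P01} interpreted these indices as a spectral flow of unitary operators, proved an invariance principle for this flow, and extended the formula to a class of relatively form compact additive perturbations. Steps 1--3 in the proof of Theorem \ref{main} adapt his ideas. Formulas for the spectral shift function via logarithms of Weyl functions were given in \cite{BMN} for finite defect numbers, and in \cite{BGN} under Schatten class and sign conditions. What is new in \eqref{i1} is the identification with the Maslov index along an arbitrary admissible path of boundary conditions, and the absence of any assumption beyond the one implicit in \eqref{trace}.

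{\bf Notations.} Hilbert spaces are complex and separable, and scalar products are linear in the first argument. We write $\fS_1$ and $\fS_2$ for the trace and Hilbert--Schmidt classes, $\rho(H)$ for the resolvent set, and $\T$ for the unit circle. The number of eigenvalues of $H$ in a set $\Delta$, counting multiplicities, is $N(\Delta,H)$. For a Hermitian form or operator $Q$, $n_\pm(Q)\le\infty$ is the supremum of the dimensions of the subspaces on which $\pm Q$ is positive definite.

\section{Symplectic Approach To The Spectral Shift}
In this section we recall the Lagrangian description of self-adjoint extensions and the Maslov index, and construct the planes $\cX_z^\varphi$.

Let $S$ be a closed, densely defined symmetric operator in $\cH$ with equal, possibly infinite, defect numbers. Following \cite{BF98}, we equip $\cB:=\dom S^*/\dom S$ with the quotient of the graph norm and with the symplectic form
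\[
\omega([f],[g]):=(S^*f,g)-(f,S^*g).
\]
A Lagrangian plane is a subspace equal to its $\omega$-annihilator. Continuity of planes refers to the gap metric. The map $H\mapsto[\dom H]$ is a bijection between self-adjoint extensions of $S$ and Lagrangian planes. We put $\cN_z:=\ker(S^*-z)$ and $\cM_z:=[\cN_z]$.

Let $z=r+\bfi\eps$, $\eps>0$. By von Neumann's formulas, $(v,u)\mapsto[v+u]$ is an isomorphism of $\cN_{\bar z}\oplus\cN_z$ onto $\cB$, and
\begin{equation}\label{omega}
\omega([v+u],[v'+u'])=2\bfi\eps\big((u,u')-(v,v')\big).
\end{equation}
The Lagrangian planes are exactly the sets $\cL=\{[v+W_\cL v]:v\in\cN_{\bar z}\}$ with a unitary $W_\cL=W_\cL(z):\cN_{\bar z}\to\cN_z$. Put $c_z(x):=(x-\bar z)/(x-z)$. If $H$ corresponds to $\cL$, then
\begin{equation}\label{cayley}
c_z(H)=(S-\bar z)(S-z)^{-1}\text{ on }\cN_{\bar z}^\perp,\qquad c_z(H)=-W_\cL\text{ on }\cN_{\bar z}.
\end{equation}
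Hence continuous paths of planes correspond to norm resolvent continuous paths of extensions.

Next, let $\Sigma_t$, $t\in[0,1]$, be a norm continuous path of unitary operators with $e^{\bfi\varphi}\notin\Spe(\Sigma_t)$. Choose a partition $0=t_0<\dots<t_l=1$ and small $\delta_j>0$ so that, for $t\in[t_{j-1},t_j]$, the arc from $e^{\bfi\varphi}$ to $e^{\bfi(\varphi+\delta_j)}$ contains no essential spectrum of $\Sigma_t$, and $e^{\bfi(\varphi+\delta_j)}\in\rho(\Sigma_t)$. Let $k(t,\delta_j)$ be the number of eigenvalues in the \emph{open} arc. The spectral flow is
\[
\sfl(\Sigma_t;\varphi):=\sum\nolimits_{j}\big(k(t_j,\delta_j)-k(t_{j-1},\delta_j)\big).
\]
The use of open arcs matches the strict inequality in the definition of $N(r,\theta)$. We need three standard properties, cf.\ \cite{BZ18,F04,P01}.

(F1) The flow is additive, invariant under homotopies with fixed end points, and zero if $\dim\ker(\Sigma_t-e^{\bfi\varphi})$ is constant.

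(F2) If $\Sigma_0=I$, all $\Sigma_t-I$ are compact, and $0<\varphi<\varphi'<2\pi$, then $\sfl(\Sigma_t;\varphi)-\sfl(\Sigma_t;\varphi')$ is the number of eigenvalues $e^{\bfi\gamma}$ of $\Sigma_1$ with $\varphi<\gamma\le\varphi'$.

(F3) If $\Sigma_t$ is $C^1$ and $-\bfi\Sigma_t^*\dot\Sigma_t\ge0$, then $k(\cdot,\delta_j)$ is nondecreasing on $[t_{j-1},t_j]$, so the flow is nonnegative. Indeed, with $\zeta=e^{\bfi(\varphi+\delta_j)}$ the self-adjoint operators $\bfi(\zeta+\Sigma_t)(\zeta-\Sigma_t)^{-1}$ are nondecreasing, and $k$ counts their eigenvalues above $\cot(\delta_j/2)$.

Two planes $\cL,\cX$ form a Fredholm pair if $\dim(\cL\cap\cX)$ and $\dim\cB/(\cL+\cX)$ are finite, that is, if $W_\cX^*W_\cL-I$ is Fredholm.

\begin{definition}
The Maslov index of a continuous path of Fredholm pairs of Lagrangian planes is $\mi(\cL_t,\cX_t):=\sfl(W_{\cX_t}^*W_{\cL_t};0)$.
\end{definition}

The space $\cN_{\bar z}$ and the operators $W$ depend continuously on $z$, and $\ker(W_\cX^*W_\cL-I)\cong\cL\cap\cX$. By (F1), the index does not depend on $z$.

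Given a plane $\cL_0$, we introduce the Lagrangian planes
\begin{equation}\label{circle}
\cX_z^\varphi:=\{[v+e^{\bfi\varphi}W_{\cL_0}(z)v]:v\in\cN_{\bar z}\},\quad 0<\varphi<2\pi.
\end{equation}
They depend only on $\cL_0$, $\cM_z$ and $\cM_{\bar z}$. In a boundary triple with $\cL_0=[\ker\Gamma_0]$ and Weyl function $M$, the plane $\cX_z^\varphi$ is the graph of $\Re M(z)+\cot(\varphi/2)\Im M(z)$. If $H_t$ corresponds to a path $\cL_t$ starting at $\cL_0$, then \eqref{cayley} gives
\begin{equation}\label{massf}
\mi(\cL_t,\cX_z^\varphi)=\sfl\big(c_z(H_0)^*c_z(H_t);\varphi\big),
\end{equation}
and the two sides are defined simultaneously.

\begin{proposition}\label{gap}
Let $H$ correspond to $\cL$, and let $r\in\R\setminus\Spe(H)$.

$(i)$ For real $s$ near $r$ the planes $\cM_s$ are Lagrangian and smooth in $s$. The pair $(\cL,\cM_s)$ is Fredholm, and it is transversal if $s\in\rho(H)$.

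$(ii)$ $\mi(\cL,\cM_s|_{r-\delta\le s\le r})=0$ for small $\delta>0$.

$(iii)$ If $r\in\rho(H)$ and $\cL_0=\cL$, then $\cX_{r+\bfi\eps}^\varphi\to\cM_r$ as $\eps\downarrow0$ for each $\varphi$.
\end{proposition}
\begin{proof}
The finite dimensional space $\ker(S-r)$ reduces $S$ and its extensions. Removing it changes neither $\cB$ nor $\cM_s$, so we assume that it is trivial. Then $(S-r)^{-1}$ is bounded and symmetric on a closed subspace. It has a bounded self-adjoint extension, which is injective because its range is dense. Thus $S$ has a self-adjoint extension $H_*$ with $r\in\rho(H_*)$. For complex $s$ near $r$ one has $\dom S^*=\dom H_*\dotplus\cN_s$, and
\[
u\mapsto u_s:=(H_*-r)(H_*-s)^{-1}u
\]
is an isomorphism of $\cN_r$ onto $\cN_s$ that is analytic in $s$.

$(i)$ For real $s$, $\cM_s$ is an isotropic complement of the Lagrangian plane $[\dom H_*]$, and hence is Lagrangian. Moreover, $\cL\cap\cM_s\cong\ker(H-s)$, and $S^*-s$ induces an isomorphism $\cB/(\cL+\cM_s)\cong\cH/\ran(H-s)$.

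$(ii)$ Fix $z$, put $W_s:=W_{\cM_s}(z)$, and write $[u_s]=[v_s+W_sv_s]$. By \eqref{omega},
\[
(s-s')(u_s,u_{s'})=2\bfi\eps\big((W_{s'}^*W_s-I)v_s,v_{s'}\big).
\]
Dividing by $s-s'$ and letting $s'\to s$ yields $\bfi W_s^*\dot W_s\ge0$. Therefore (F3) applies to $W_s^*W_\cL$. The count $k$ is nondecreasing in $s$, and it is lower semicontinuous since the arc is open. So it is constant on some $[r-\delta,r]$.

$(iii)$ Take $H_*=H$. Since $u_{\bar z}-u_z\in\dom H$, we have $W_\cL u_{\bar z}=-u_z$. Thus
\[
\cX_z^\varphi=\{(1-e^{\bfi\varphi})^{-1}[u_{\bar z}-e^{\bfi\varphi}u_z]:u\in\cN_r\}.
\]
As $z\to r$, these vectors tend to $[u]$ uniformly for $\|u\|\le1$.
\end{proof}

\section{Variation Of The Boundary Conditions}
In this section we prove \eqref{i1}. Let $H_0,H_1$ be self-adjoint extensions of $S$ with planes $\cL_0,\cL_1$, and let $\cI\subset\R$ be an open interval, possibly unbounded.

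\begin{definition}
$(i)$ The operators $H_0,H_1$ are \emph{comparable} on $\cI$ if $f(H_1)-f(H_0)\in\fS_1$ for all $f\in C_c^\infty(\cI)$. A \emph{relative counting function} is a real $\nu\in L^1_{\rm loc}(\cI)$ satisfying \eqref{trace}.

$(ii)$ A continuous path $\cL_t$, $t\in[0,1]$, with the corresponding extensions $H_t$, is \emph{admissible} on $\cI$ if $f(H_t)-f(H_0)$ is compact for all $t$ and all $f\in C_c^\infty(\cI)$.
\end{definition}

A relative counting function is unique up to an additive constant. Any two extensions are comparable on a common gap of their essential spectra. They are comparable on $\R$ if the defect numbers are finite, or if they are bounded below and some power of their resolvents, or their heat semigroups, differ by a trace class operator \cite[Chapter 8]{Y92}. This includes Robin problems in exterior domains of any dimension \cite{BGN}. Along an admissible path, $\Spe(H_t)\cap\cI$ does not change.

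\begin{proposition}\label{exist}
If $H_0,H_1$ are comparable on $\cI$, then $\cL_0$ and $\cL_1$ are joined by an admissible path.
\end{proposition}
\begin{proof}
Take $z$ so close to a point of $\cI$ that the closed arc $\mathcal A:=c_z((\R\cup\{\infty\})\setminus\cI)$ has length less than $\pi$. Put $C_j:=c_z(H_j)$ and $\Sigma:=C_0^*C_1$. Let a tilde denote the image in a faithful representation of the Calkin algebra. We have $F(\tilde C_0)=F(\tilde C_1)$ for all $F\in C(\T)$ vanishing on $\mathcal A$. Hence $\tilde C_0$ and $\tilde C_1$ have the same spectral subspace for $\T\setminus\mathcal A$ and coincide on it. On its orthogonal complement $\cK$ both have spectrum in $\mathcal A$. The convex hull of $\mathcal A$ does not contain $0$, so $\tilde C_0+\tilde C_1$ is invertible, that is, $-1\notin\Spe(\Sigma)$.

Define $g_t(\zeta):=(1-t+t\zeta)/|1-t+t\zeta|$ for $\zeta\ne-1$, and $g_t(-1):=e^{\bfi\pi t}$. This function is continuous on $[0,1]\times\Sp(\Sigma)$, and $g_t(1)=1$. By \eqref{cayley}, $C_t:=C_0g_t(\Sigma)$ equals $c_z(H_t)$ for a continuous path of extensions from $H_0$ to $H_1$.

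On $\cK^\perp$ we have $\tilde C_t=\tilde C_0$. On $\cK$, $\tilde C_t$ is the unitary factor in the polar decomposition of the invertible operator $E:=(1-t)\tilde C_0+t\tilde C_1$, whose numerical range lies in the convex hull of $\mathcal A$. If $x_l\in\cK$ are unit approximate eigenvectors of $\tilde C_t$ for $\zeta\in\T$, then $(Ex_l,x_l)=\zeta(|E|x_l,x_l)+o(1)$, which forces $\zeta\in\mathcal A$. Thus $F(\tilde C_t)=F(\tilde C_0)$ whenever $F$ vanishes on $\mathcal A$, and the path is admissible.
\end{proof}

We will use two classical theorems. Put $c:=c_\bfi$.

(K) Krein's trace formula \cite{K62}, \cite[Section 8.5]{Y92}. If $U_0,U_1$ are unitary and $U_1-U_0\in\fS_1$, then there is a real $\eta\in L^1(0,2\pi)$ such that, for all $F\in C^\infty(\T)$,
\[
\Tr\big(F(U_1)-F(U_0)\big)=\int_0^{2\pi}\eta(\vartheta)\frac{d}{d\vartheta}F(e^{\bfi\vartheta})\,d\vartheta.
\]

(BE) The Birman--Entina theorem \cite{BE}, \cite[Section 6.1]{Y92}, in Cayley transformed form. Let $U$ be unitary, $G_1,G_2\in\fS_2$, and $w=c(r-\bfi\eps)$. For a.e.\ $r$, as $\eps\downarrow0$, the operator $G_1(I-\bar wU)^{-1}G_2$ converges in $\fS_2$, and $(1-|w|^2)G_1(I-\bar wU)^{-1}(I-wU^*)^{-1}G_1^*$ converges in $\fS_1$.

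\begin{theorem}\label{main}
Let $H_0,H_1$ be comparable on $\cI$, and let $\cL_t$ be an admissible path from $\cL_0$ to $\cL_1$.

$(i)$ For a.e.\ $r\in\cI$, and all $\varphi\in(0,2\pi)$ outside a countable set depending on $r$, the index $\mi(\cL_t,\cX^\varphi_{r+\bfi\eps})$ is defined and independent of $\eps$ for small $\eps>0$. Its value $m(r,\varphi)$ is nonincreasing and integrable in $\varphi$.

$(ii)$ The function
\begin{equation}\label{mean}
\nu(r):=\frac1{2\pi}\int_0^{2\pi}m(r,\varphi)\,d\varphi
\end{equation}
is a relative counting function on $\cI$.

$(iii)$ If $r\in\cI\cap\rho(H_0)\cap\rho(H_1)$, then $m(r,\varphi)=\mi(\cL_t,\cM_r)$ for all $\varphi$. If $[r_1,r_2]\subset\cI\setminus\Spe(H_0)$, then
\begin{equation}\label{count}
N([r_1,r_2),H_1)-N([r_1,r_2),H_0)=\mi(\cL_t,\cM_{r_2})-\mi(\cL_t,\cM_{r_1}).
\end{equation}
\end{theorem}
\begin{proof}
The definition of $m$ involves no choices, so it suffices to prove $(i)$ and $(ii)$ on the interior of an arbitrary compact interval $\Delta\subset\cI$.

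{\bf Step 1.} We pass to unitary operators with a trace class difference. Let $\Delta'\subset\cI$ be a compact interval whose interior contains $\Delta$. Write $c=e^{\bfi\psi_0}$, where $\psi_0$ decreases from $2\pi$ to $0$ on $\R$. Choose a smooth nonincreasing $\psi_1$ that equals $\psi_0$ on $\Delta'$, and equals $2\pi$ to the left and $0$ to the right of a compact subinterval of $\cI$. Put
\[
\chi_s:=\exp\bfi\big((1-s)\psi_0+s\psi_1\big),\quad s\in[0,1],\qquad U_t:=\chi_1(H_t).
\]
Since $\chi_1-1\in C_c^\infty(\cI)$, the continuous path $U_t$ has $U_t-U_0$ compact and $U_1-U_0\in\fS_1$.

For $|w|<1$ let $\beta_w(\zeta):=(\zeta-w)/(1-\bar w\zeta)$. For any unitary $U,U'$,
\begin{equation}\label{blaschke}
\beta_w(U')-\beta_w(U)=(1-|w|^2)(I-\bar wU)^{-1}(U'-U)(I-\bar wU')^{-1}.
\end{equation}
Define
\[
\Sigma_t(w):=\beta_w(U_0)^*\beta_w(U_t),\qquad \mu(w,\varphi):=\sfl(\Sigma_t(w);\varphi).
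\]
By \eqref{blaschke}, $\Sigma_t(w)-I$ is compact, so $\mu$ is defined for all $\varphi\in(0,2\pi)$. Also, $\Sigma_1(w)-I$ is a continuous $\fS_1$-valued function of $w$.

Now let $z=r+\bfi\eps$, $r\in\Delta$, and $w=c(\bar z)$. Then $|w|<1$, $w\to c(r)$ nontangentially as $\eps\downarrow0$, and $c_z$ is a unimodular constant times $\beta_w\circ c$. On $\Delta'$ all the $\chi_s$ coincide, and off $\Delta'$ their values stay at a fixed positive distance from $c(\Delta)$. So the scalar case of \eqref{blaschke} gives $\sup|\beta_w\circ\chi_s-\beta_w\circ\chi_1|=O(\eps)$, uniformly in $s$. Consequently, the family
\[
\beta_w(\chi_s(H_0))^*\beta_w(\chi_s(H_t)),\quad s,t\in[0,1],
\]
stays within $C\eps$ of $\Sigma_t(w)$, with $C$ independent of $s$, $t$ and small $\eps$. It equals $c_z(H_0)^*c_z(H_t)$ for $s=0$, $\Sigma_t(w)$ for $s=1$, and $I$ for $t=0$. By (F1) and \eqref{massf},
\begin{equation}\label{compare}
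\mi(\cL_t,\cX_z^\varphi)=\mu(w,\varphi)\quad\text{if }\operatorname{dist}\big(e^{\bfi\varphi},\Sp(\Sigma_1(w))\cup\{1\}\big)>C\eps,
\end{equation}
and in particular the left-hand side is then defined.

{\bf Step 2.} We show that the mean of $\mu$ is a Poisson integral. Let $\Sigma\in I+\fS_1$ be unitary, $e^{\bfi\varphi_0}\in\rho(\Sigma)$ with $0<\varphi_0<2\pi$, and let $\arg_{\varphi_0}$ take values in $(\varphi_0-2\pi,\varphi_0)$. Suppose that the jumps of a function $\mu(\varphi)$ are given by the eigenvalues of $\Sigma$, as in (F2). An eigenvalue with argument $\gamma>0$ adds $1$ to $\mu-\mu(\varphi_0)$ on $(0,\gamma)$, and one with $\gamma<0$ subtracts $1$ on $(2\pi+\gamma,2\pi)$. Hence $\mu$ is integrable and
\begin{equation}\label{avg}
\frac1{2\pi}\int_0^{2\pi}\mu(\varphi)\,d\varphi=\mu(\varphi_0)+\frac1{2\pi}\Tr\arg_{\varphi_0}\Sigma.
\end{equation}
By the holomorphic functional calculus, the last term is continuous in $\Sigma$ in the trace norm. Applying this to $\Sigma_1(w)$, we find that $h(w):=\frac1{2\pi}\int_0^{2\pi}\mu(w,\varphi)\,d\varphi$ is continuous in the disc, and $e^{2\pi\bfi h(w)}=\det\Sigma_1(w)$.

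Let $\eta$ be the function in (K). Taking $F(\zeta)=\log(1-\bar w\zeta)$ gives
\[
d(w):=\det\big((I-\bar wU_0)^{-1}(I-\bar wU_1)\big)=\exp\Big(-\bfi\int_0^{2\pi}\frac{\bar we^{\bfi\vartheta}}{1-\bar we^{\bfi\vartheta}}\,\eta(\vartheta)\,d\vartheta\Big).
\]
Since $\beta_w(U)=U(I-wU^*)(I-\bar wU)^{-1}$, we obtain
\[
\det\Sigma_1(w)=\det(U_0^*U_1)\frac{\overline{d(w)}}{d(w)}=\det(U_0^*U_1)\exp\Big(\bfi\int_0^{2\pi}(P_w(\vartheta)-1)\eta(\vartheta)\,d\vartheta\Big),
\]
where $P_w(\vartheta)=(1-|w|^2)|e^{\bfi\vartheta}-w|^{-2}$. By continuity, $h$ differs from $\frac1{2\pi}\int P_w\eta$ by a constant, which we absorb into $\eta$. Fatou's theorem yields
\begin{equation}\label{fatou}
\lim_{\eps\downarrow0}h\big(c(r-\bfi\eps)\big)=\eta(\psi_0(r))\quad\text{for a.e. }r.
\end{equation}

{\bf Step 3.} We show that the spectrum of $\Sigma_1(w)$ has a limit. Write the normal operator $U_0^*U_1-I$ as $GDG$, where $G=|U_0^*U_1-I|^{1/2}\in\fS_2$ and $D$ is bounded. By \eqref{blaschke} and the resolvent identity,
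\begin{align*}
\Sigma_1(w)-I&=(1-|w|^2)(I-wU_0^*)^{-1}GDG(I-\bar wU_1)^{-1}=Y^*ZY,\\
Y&:=(1-|w|^2)^{1/2}G(I-\bar wU_0)^{-1},\\
Z&:=D+\bar wDG(I-\bar wU_1)^{-1}U_0GD.
\end{align*}
Put $B:=YY^*$ and $\hat\Sigma(w):=I+B^{1/2}ZB^{1/2}$. The polar decomposition of $Y^*$ shows that $\hat\Sigma(w)$ and $\Sigma_1(w)$ are unitarily equivalent up to direct summands equal to the identity.

Let $w=c(r-\bfi\eps)$ and $\eps\downarrow0$. By (BE), for a.e.\ $r$ the operator $Z$ converges in norm and $B$ converges in $\fS_1$. Then $B^{1/2}$ converges in $\fS_2$, by the Powers--St\o rmer inequality $\|B^{1/2}-B'^{1/2}\|_{\fS_2}^2\le\|B-B'\|_{\fS_1}$. Therefore $\hat\Sigma(w)$ converges in the trace norm to a unitary operator $\hat\Sigma_r\in I+\fS_1$.

{\bf Step 4.} Fix $r\in\Delta$ for which Step 3 and \eqref{fatou} apply. Let $e^{\bfi\varphi}\notin\Sp(\hat\Sigma_r)$, which excludes countably many $\varphi$. For small $\eps$, the point $e^{\bfi\varphi}$ stays at a fixed positive distance from $\Sp(\Sigma_1(w))\cup\{1\}$. By (F1), $\mu(w,\varphi)$ is then independent of $\eps$, and by \eqref{compare} it equals $\mi(\cL_t,\cX_z^\varphi)$. Passing to the limit in (F2), we see that the jumps of $m(r,\cdot)$ are given by the eigenvalues of $\hat\Sigma_r$. This proves $(i)$. Moreover, by \eqref{avg} and \eqref{fatou},
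\[
\nu(r)=m(r,\varphi_0)+\frac1{2\pi}\Tr\arg_{\varphi_0}\hat\Sigma_r=\lim_{\eps\downarrow0}h(w)=\eta(\psi_0(r)).
\]
A smooth $f$ supported in the interior of $\Delta$ has the form $F\circ\chi_1$ with $F\in C^\infty(\T)$. The substitution $\vartheta=\psi_0(r)$ reverses the orientation and turns (K) into \eqref{trace}. This proves $(ii)$.

{\bf Step 5.} Let $r\in\cI\cap\rho(H_0)\cap\rho(H_1)$. By Proposition \ref{gap}$(i)$, the pairs $(\cL_t,\cM_r)$ are Fredholm, and they are transversal for $t=0,1$. Both properties are open, so Proposition \ref{gap}$(iii)$ and (F1) give $m(r,\varphi)=\mi(\cL_t,\cM_r)$.

By Proposition \ref{gap}$(i)$,$(ii)$ and (F1), the function $r\mapsto\mi(\cL_t,\cM_r)$ is left continuous on $\cI\setminus\Spe(H_0)$, and it is locally constant off the eigenvalues of $H_0$ and $H_1$. By $(ii)$, it is a relative counting function on an open interval $(r',r'')\supset[r_1,r_2]$ whose closure lies in this set. So is the left continuous function $r\mapsto N((r',r),H_1)-N((r',r),H_0)$. The two differ by a constant, which is \eqref{count}.
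\end{proof}

\begin{corollary}\label{semi}
Let $H_0,H_1$ be bounded below and comparable on $\cI=(-\infty,E)$, $E\le\infty$, and let $r_0\in\cI$ lie below both spectra. For any admissible path, the relative counting function that vanishes near $-\infty$ is
\[
\frac1{2\pi}\int_0^{2\pi}m(r,\varphi)\,d\varphi-\mi(\cL_t,\cM_{r_0}).
\]
The last term is zero if $r_0\in\rho(H_t)$ for all $t$.
\end{corollary}
\begin{proof}
By Theorem \ref{main}$(iii)$, the function \eqref{mean} equals $\mi(\cL_t,\cM_{r_0})$ near $r_0$, and it is constant below the two spectra. The last assertion follows from Proposition \ref{gap}$(i)$ and (F1).
\end{proof}

The operators $H_\theta$ have discrete spectrum and a common lower bound. For them, \eqref{count} with $r_1$ below this bound is \eqref{jls}.

\section{Variation Along A Segment}
In this section we choose a particular path and prove \eqref{i2}. Let $H_0,H_1$ be comparable on $\cI$, and let $r_0\in\cI\cap\rho(H_0)\cap\rho(H_1)$. Put
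\[
R_j:=(H_j-r_0)^{-1},\ j=0,1,\qquad K:=R_1-R_0,\qquad R_t:=R_0+tK.
\]
The operator $R_t$ extends $(S-r_0)^{-1}$, so it has dense range and is injective. Thus $H_t:=r_0+R_t^{-1}$ is a self-adjoint extension of $S$. Its plane is
\[
\cL_t=\{(1-t)v_0+tv_1:\ v_0\in\cL_0,\ v_1\in\cL_1,\ v_1-v_0\in\cM_{r_0}\}.
\]
We call this path the \emph{segment}. It depends only on $\cL_0$, $\cL_1$ and $\cM_{r_0}$, and $\mi(\cL_t,\cM_{r_0})=0$.

The segment is admissible. Indeed, $x\mapsto(x-r_0)^{-1}$ maps $(\R\cup\{\infty\})\setminus\cI$ onto a compact interval. As in Proposition \ref{exist}, $\tilde R_0$ and $\tilde R_1$ coincide on their common spectral subspace for the complement of this interval. On the orthogonal complement their spectra lie in the interval, and so does the spectrum of any convex combination.

\begin{theorem}\label{bounds}
For the segment one has
\begin{equation}\label{intbound}
-n_-(K)\le\mi(\cL_t,\cX_z^\varphi)\le n_+(K)
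\end{equation}
whenever the index is defined. Consequently, the relative counting function that vanishes near $r_0$ satisfies $-n_-(K)\le\nu\le n_+(K)$ a.e.\ on $\cI$.
\end{theorem}
\begin{proof}
Put $\zeta:=(z-r_0)^{-1}$, $q:=-\Im\zeta>0$, and $g(y):=(y-\bar\zeta)/(y-\zeta)$. Then $c_z(H_t)$ is a unimodular constant times $g(R_t)$. For a path $A_s$ of bounded self-adjoint operators, let its \emph{flow} be $\sfl(g(R_0)^*g(A_s);\varphi)$. By \eqref{massf}, the index in \eqref{intbound} is the flow of $R_t$. Since
\begin{equation}\label{mono}
-\bfi\,g(A_s)^*\frac{d}{ds}g(A_s)=2q(A_s-\bar\zeta)^{-1}\dot A_s(A_s-\zeta)^{-1},
\end{equation}
(F3) shows that nondecreasing paths have nonnegative flow, and nonincreasing paths have nonpositive flow.

Assume that $p:=n_+(K)<\infty$, and write $K=K_+-K_-$, where $K_\pm\ge0$ and $K_+$ has rank $p$. Finite rank perturbations do not change essential spectra. By (F1), we may replace $R_t$ by the path $R_0-tK_-$ followed by $p$ steps of the form $A+s(\cdot,x)x$, $s\in[0,1]$, $x\ne0$. The first part has nonpositive flow. We claim that each step has flow at most $1$.

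By the resolvent identity, $g(A)^*g(A+s(\cdot,x)x)-I$ has range spanned by $(A-\bar\zeta)^{-1}x$ for every $s>0$. Let $P$ be the orthogonal projection onto this vector. Then
\[
g(A)^*g(A+s(\cdot,x)x)=I+(e^{\bfi\alpha(s)}-1)P,
\]
where $\alpha$ is continuous, $\alpha(0)=0$, and $e^{\bfi\alpha(s)}\ne1$ for $s>0$. By \eqref{mono}, $\alpha$ is nondecreasing, so $0\le\alpha<2\pi$. The step is therefore an initial part of the loop
\[
\Sigma\,\big(I+(e^{\bfi\alpha}-1)P\big),\quad 0\le\alpha\le2\pi,\qquad\Sigma:=g(R_0)^*g(A).
\]
By (F3), the rest of this loop has nonnegative spectral flow. The whole loop has spectral flow $1$: this is clear for $\Sigma=I$, and $\Sigma$ can be deformed to $I$ along the path already traversed. This proves the claim and the upper bound.

If $n_-(K)<\infty$, we use instead $R_0+tK_+$ followed by $n_-(K)$ reversed steps, and obtain the lower bound. The last assertion follows from Theorem \ref{main}.
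\end{proof}

We now express $n_\pm(K)$ in symplectic terms. Fix a Lagrangian plane $\cF$. Let $\cX$ be a Lagrangian plane transversal to $\cF$ and to $\cL$. For $v\in\cF$ there is a unique $v_\cL\in\cL$ with $v_\cL-v\in\cX$, and
\[
\mathfrak q_\cL^\cX(v):=\omega(v,v_\cL)
\]
is a bounded Hermitian form on $\cF$. We say that $\cX$ lies \emph{below} $\cL$ if $\mathfrak q_\cL^\cX\ge0$.

\begin{proposition}\label{iota}
Suppose that $\cX$ lies below both $\cL_0$ and $\cL_1$. Then the numbers
\[
\iota_\pm(\cL_0,\cL_1,\cF):=n_\pm\big(\mathfrak q_{\cL_1}^\cX-\mathfrak q_{\cL_0}^\cX\big)\in\{0,1,\dots,\infty\}
\]
do not depend on the choice of such an $\cX$.
\end{proposition}
\begin{proof}
Identify $\cB=\cF\dotplus\cX$ with $\cF\oplus\cF$ so that $\omega((x,y),(x',y'))=(x,y')-(y,x')$. Then $\cL_j=\{(x,Q_jx)\}$, where $Q_j\ge0$ is the operator of the form $\mathfrak q_{\cL_j}^\cX$. Any other plane $\cX'$ below $\cL_0$ and $\cL_1$ is $\{(By,y)\}$ with a bounded $B=B^*$ such that $I-BQ_j$ is invertible. The operator of $\mathfrak q_{\cL_j}^{\cX'}$ is $Q_j(1)$, where
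\[
Q_j(s):=Q_j(I-sBQ_j)^{-1}=Q_j^{1/2}\big(I-sQ_j^{1/2}BQ_j^{1/2}\big)^{-1}Q_j^{1/2}.
\]
Since $Q_j(1)\ge0$, the invertible operator $I-Q_j^{1/2}BQ_j^{1/2}$ is positive. Hence $Q_j(s)$ is defined for all $s\in[0,1]$, and $\dot Q_j=Q_jBQ_j$. The difference $D(s):=Q_1(s)-Q_0(s)$ solves
\[
\dot D=ZD+DZ^*,\qquad Z(s):=\tfrac12\big(Q_0(s)+Q_1(s)\big)B.
\]
Thus $D(1)=G(1)D(0)G(1)^*$, where $G$ is the invertible solution to $\dot G=ZG$, $G(0)=I$.
\end{proof}

\begin{corollary}\label{conj}
Let $H_0,H_1$ be bounded below and comparable on $(-\infty,E)$, $E\le\infty$. Let $\cF$ be the plane of the Friedrichs extension of $S$, and let $\nu$ be the relative counting function that vanishes near $-\infty$. Then $\iota_\pm(\cL_0,\cL_1,\cF)$ are defined, and
\[
-\iota_-(\cL_0,\cL_1,\cF)\le\nu(r)\le\iota_+(\cL_0,\cL_1,\cF)\quad\text{for a.e. }r<E.
\]
If the defect numbers are finite, then one can take $E=\infty$, and $\iota_+$, $\iota_-$ are the Duistermaat indices $\iota(\cL_0,\cL_1,\cF)$, $\iota(\cL_1,\cL_0,\cF)$ of \cite{BCLS}.
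\end{corollary}
\begin{proof}
Take $r_0<E$ below both spectra, and let $R_F$ be the resolvent of the Friedrichs extension at $r_0$. By its extremal property, $R_j\ge R_F$. Every $v\in\cF$ is $[R_Ff]$ for some $f\in\cH$. For $\cX=\cM_{r_0}$ we have $v_{\cL_j}=[R_jf]$, and
\[
\mathfrak q_{\cL_j}^\cX(v)=(f,R_jf)-(R_Ff,f)=((R_j-R_F)f,f)\ge0.
\]
So $\cM_{r_0}$ lies below both planes, and $\iota_\pm=n_\pm(K)$. Theorem \ref{bounds} gives the inequalities.

For finite defect numbers, \cite[Theorem 1.3]{BCLS} states that $n_+(K)=\iota(\cL_0,\cL_1,\cM_{r_0})$ and $n_-(K)=\iota(\cL_1,\cL_0,\cM_{r_0})$. By \cite[Theorem 1.2]{BCLS}, one can replace $\cM_{r_0}$ by $\cF$ here, because neither operator has spectrum in $(-\infty,r_0]$.
\end{proof}

Both bounds can be attained already below the essential spectrum, see \cite{BCLS}.

\section{Variation Of The Quasimomentum}
We return to the operators $H_\theta$ with a real symmetric $V\in L^\infty([a,b],\R^{n\times n})$. Complex conjugation shows that $N(r,\theta)=N(r,2\pi-\theta)$, so it suffices to consider $\theta\in[0,\pi]$. The inequality $T\le n$ below is implicit in the proof of \cite[Corollary 3.4]{JLS}. The function $N(r,\cdot)$ was studied by Bott \cite{B56}, and related inequalities for symplectic paths, with their cases of equality, can be found in \cite[Chapter 10]{L02}.

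\begin{theorem}\label{range}
Fix $n$, $[a,b]$, $r\in\R$ and $0\le\theta_1<\dots<\theta_m\le\pi$. Let $N_1,\dots,N_m$ be nonnegative integers, and let $T:=\sum_{j<m}|N_{j+1}-N_j|$. There is a potential with $N(r,\theta_j)=N_j$ for all $j$ if and only if either $T<n$, or $T=n$ and $N_m$ is even.
\end{theorem}
\begin{proof}
Shifting the potential, we assume that $r=0$. Then $N(0,\theta)$ is the negative index of the form $\mathfrak h[u]=\int_a^b\big(|u'|^2+(Vu,u)\big)dx$ on $\{u\in H^1:u(b)=e^{\bfi\theta}u(a)\}$.

{\bf Step 1.} Suppose that $0$ is not a Dirichlet eigenvalue, and let $d$ be the number of negative ones. Let $Y$ be the matrix solution to $-Y''+VY=\lambda Y$ with $Y(a)=0$, $Y'(a)=I_n$, and put $B:=Y(b)^{-1}$ at $\lambda=0$. The space $H^1$ is the $\mathfrak h$-orthogonal direct sum of $H_0^1$ and the space of solutions for $\lambda=0$. Integration by parts on the latter gives
\begin{equation}\label{dtn}
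N(0,\theta)=d+n_-(\Lambda_\theta),\qquad\Lambda_\theta:=A-e^{\bfi\theta}B-e^{-\bfi\theta}B^\top,
\end{equation}
with a real symmetric matrix $A$. Moreover,
\begin{equation}\label{sign}
\operatorname{sign}\det B=(-1)^d.
\end{equation}
Indeed, $\det Y(b)>0$ for large negative $\lambda$. At a Dirichlet eigenvalue, for $0\ne p\in\ker Y(b)$, the vector $Y'(b)p$ is orthogonal to $\ran Y(b)$, and $(\partial_\lambda Y(b)p,Y'(b)p)=\int_a^b|Yp|^2dx>0$. Hence $\det Y(b)$ vanishes there to the order $\dim\ker Y(b)$, which is the multiplicity.

{\bf Step 2.} We prove necessity. Adding a small positive constant to $V$ does not change the numbers $N_j$. We may therefore assume that $0$ is an eigenvalue neither of the Dirichlet problem nor of any $H_{\theta_j}$. Since $\Lambda_{-\theta}=\Lambda_\theta^\top$, the determinant of $\Lambda_\theta$ is a polynomial in $\cos\theta$:
\[
\det\Lambda_\theta=2^n\det B\prod\nolimits_{l=1}^n(x_l-\cos\theta),\quad x_l\in\C.
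\]
At $\theta\in(0,\pi)$ the jump of $n_-(\Lambda_\theta)$ is at most $\dim\ker\Lambda_\theta$ in absolute value, and this is at most the number of $x_l$ equal to $\cos\theta$. Hence $T\le n$. If $T=n$, then all $x_l$ lie in $(\cos\theta_m,\cos\theta_1)$, so $\det\Lambda_{\theta_m}$ has the sign of $\det B$. By \eqref{sign}, $n_-(\Lambda_{\theta_m})\equiv d\pmod 2$, and $N_m$ is even.

{\bf Step 3.} For sufficiency, put $d:=\min N_j$. We first construct real block diagonal matrices $A=A^\top$ and $B$ satisfying \eqref{sign}, with $\Lambda_{\theta_j}$ invertible and $n_-(\Lambda_{\theta_j})=N_j-d$. Split each of the sets $\{j:N_j-d\ge l\}$, $l\ge1$, into maximal runs of consecutive indices. No run is all of $\{1,\dots,m\}$. We assign a block to each run.

For a run $\{1,\dots,j\}$, take $\gamma\in(\theta_j,\theta_{j+1})$ and the scalars $A=2\cos\gamma$, $B=1$. For a run $\{j+1,\dots,m\}$, take such a $\gamma$ and $A=-2\cos\gamma$, $B=-1$. For a run $\{i,\dots,j\}$ with $1<i\le j<m$, choose $\alpha,\gamma$ with $\alpha-\gamma\in(\theta_{i-1},\theta_i)$ and $\alpha+\gamma\in(\theta_j,\theta_{j+1})$. Take $A=2\cos\gamma\,I_2$, and let $B$ be the rotation through the angle $\alpha$. This block of $\Lambda_\theta$ has eigenvalues $2\cos\gamma-2\cos(\theta\pm\alpha)$. For $\theta\in[0,\pi]$ one of them is positive, and the other is negative exactly when $|\theta-\alpha|<\gamma$.

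In all three cases the block is invertible at each $\theta_j$. It has one negative eigenvalue if $j$ belongs to the run, and none otherwise. The total size of the blocks is $T$, and the product of the determinants of their $B$'s is $(-1)^{N_m-d}$. If $T=n$, then \eqref{sign} holds because $N_m$ is even. If $T<n$, we add $n-T$ scalar blocks $A=3$, $B=\pm1$, with signs chosen so that \eqref{sign} holds.

{\bf Step 4.} We realize these data by a potential. Put $P_1=\dots=P_d:=\operatorname{diag}(-1,1,\dots,1)$. By Ballantine's theorem \cite{Bal}, every real matrix with positive determinant is a product of finitely many real positive definite matrices. By \eqref{sign}, we can thus find $k\ge d+2$ and positive definite $P_{d+1},\dots,P_{k-1}$ with $P_{k-1}\cdots P_1=B^{-1}$. Let $\ell:=(b-a)/k$ and $y_i:=a+i\ell$. Consider the form
\[
\mathfrak h_0[u]:=\int_a^b|u'|^2dx+\sum\nolimits_{i=1}^k\big(V_iu(y_i),u(y_i)\big),
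\]
where the symmetric matrices $V_i$, $i<k$, are defined by $2I_n+\ell V_i=P_i+P_{i-1}^{-1}$, with the last term omitted for $i=1$.

The solutions at $\lambda=0$ are piecewise linear, and $Y(y_{i+1})=(2I_n+\ell V_i)Y(y_i)-Y(y_{i-1})$. By induction, $Y(y_{i+1})=P_iY(y_i)$, and so $Y(b)=\ell B^{-1}$. For a piecewise linear $u$ with values $u_i=u(y_i)$ and $u_0=u_k=0$,
\[
\ell\,\mathfrak h_0[u]=\sum\nolimits_{i=1}^{k-1}\big(P_i(u_i-P_i^{-1}u_{i+1}),\,u_i-P_i^{-1}u_{i+1}\big).
\]
The functions vanishing at all nodes are $\mathfrak h_0$-orthogonal to these, and $\mathfrak h_0$ is positive on them. Hence $\mathfrak h_0$ is nondegenerate on $H_0^1$ and has index $\sum n_-(P_i)=d$. The matrix $V_k$ enters the analogue of \eqref{dtn} only as a summand of $A$. We choose it so that the matrix in \eqref{dtn} becomes $\ell^{-1}\Lambda_\theta$, with $\Lambda_\theta$ from Step 3. Then $\mathfrak h_0$ is nondegenerate and has index $N_j$ on the $\theta_j$-periodic functions.

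Finally, let $V:=\delta^{-1}\sum_iV_i\mathbf 1_{[y_i-\delta,y_i]}$. Then $|\mathfrak h[u]-\mathfrak h_0[u]|\le C\delta^{1/2}\|u\|_{H^1}^2$. The form $\mathfrak h_0$ is a compact perturbation of the $H^1$ scalar product, so for small $\delta$ its indices are unchanged.
\end{proof}

Let $\lambda_1(\theta)\le\lambda_2(\theta)\le\cdots$ be the eigenvalues of $H_\theta$. The bound $T\le n$ for $m=2$ amounts to $\lambda_{j-n}(\theta_1)\le\lambda_j(\theta_2)\le\lambda_{j+n}(\theta_1)$. The parity condition improves one of these inequalities for each $j$.

\begin{corollary}
If $0\le\theta_1<\theta_2\le\pi$, then
\[
\lambda_j(\theta_2)\le\lambda_{j+n-1}(\theta_1)\ \text{ for even }j,\qquad
\lambda_{j-n+1}(\theta_1)\le\lambda_j(\theta_2)\ \text{ for odd }j\ge n.
\]
\end{corollary}
\begin{proof}
If the first inequality fails, there is an $r$ with $N(r,\theta_1)\ge j+n-1$ and $N(r,\theta_2)\le j-1$. If the second fails, there is an $r$ with $N(r,\theta_1)\le j-n$ and $N(r,\theta_2)\ge j$. In both cases either $T>n$, or $T=n$ and $N(r,\theta_2)$ is odd, contrary to Theorem \ref{range}.
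\end{proof}

For $n=1$ this is the classical alternating monotonicity of the band functions, cf.\ \cite[Proposition 3.6]{JLS}.

\begin{thebibliography}{BCLS}

\bibitem[Bal]{Bal} C.~S.~Ballantine, \emph{Products of positive definite matrices. III}, J. Algebra {\bf 10} (1968), 174--182.

\bibitem[BGN]{BGN} J.~Behrndt, F.~Gesztesy, S.~Nakamura, \emph{Spectral shift functions and Dirichlet-to-Neumann maps}, Math. Ann. {\bf 371} (2018), 1255--1300.

\bibitem[BMN]{BMN} J.~Behrndt, M.~M.~Malamud, H.~Neidhardt, \emph{Scattering matrices and Weyl functions}, Proc. London Math. Soc. {\bf 97} (2008), 568--598.

\bibitem[BCLS]{BCLS} G.~Berkolaiko, G.~Cox, Y.~Latushkin, S.~Sukhtaiev, \emph{The Duistermaat index and eigenvalue interlacing for self-adjoint extensions of a symmetric operator}, arXiv:2311.06701.

\bibitem[BE]{BE} M.~Sh.~Birman, S.~B.~Entina, \emph{The stationary method in the abstract theory of scattering}, Math. USSR-Izv. {\bf 1} (1967), 391--420.

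\bibitem[BF]{BF98} B.~Booss-Bavnbek, K.~Furutani, \emph{The Maslov index: a functional analytical definition and the spectral flow formula}, Tokyo J. Math. {\bf 21} (1998), 1--34.

\bibitem[BZ]{BZ18} B.~Booss-Bavnbek, C.~Zhu, \emph{The Maslov index in symplectic Banach spaces}, Mem. Amer. Math. Soc. {\bf 252} (2018), no.~1201.

\bibitem[Bo]{B56} R.~Bott, \emph{On the iteration of closed geodesics and the Sturm intersection theory}, Comm. Pure Appl. Math. {\bf 9} (1956), 171--206.

\bibitem[F]{F04} K.~Furutani, \emph{Fredholm--Lagrangian--Grassmannian and the Maslov index}, J. Geom. Phys. {\bf 51} (2004), 269--331.

\bibitem[GM]{GM} F.~Gesztesy, K.~A.~Makarov, \emph{The $\Xi$ operator and its relation to Krein's spectral shift function}, J. Anal. Math. {\bf 81} (2000), 139--183.

\bibitem[HPW]{HPW} X.~Hu, A.~Portaluri, L.~Wu, \emph{Index theory for singular Lagrangian systems and Bessel-type differential operators}, arXiv:2511.00948.

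\bibitem[JLS]{JLS} C.~K.~R.~T.~Jones, Y.~Latushkin, S.~Sukhtaiev, \emph{Counting spectrum via the Maslov index for one dimensional $\theta$-periodic Schr\"odinger operators}, Proc. Amer. Math. Soc. {\bf 145} (2017), 363--377.

\bibitem[K]{K62} M.~G.~Krein, \emph{On perturbation determinants and a trace formula for unitary and self-adjoint operators}, Soviet Math. Dokl. {\bf 3} (1962), 707--710.

\bibitem[LS1]{LS18} Y.~Latushkin, S.~Sukhtaiev, \emph{The Maslov index and the spectra of second order elliptic operators}, Adv. Math. {\bf 329} (2018), 422--486.

\bibitem[LS2]{LS20} Y.~Latushkin, S.~Sukhtaiev, \emph{An index theorem for Schr\"odinger operators on metric graphs}, arXiv:1809.09344.

\bibitem[L]{L02} Y.~Long, \emph{Index Theory for Symplectic Paths with Applications}, Birkh\"auser, Basel, 2002.

\bibitem[P]{P01} A.~Pushnitski, \emph{The spectral shift function and the invariance principle}, J. Funct. Anal. {\bf 183} (2001), 269--320.

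\bibitem[Y]{Y92} D.~R.~Yafaev, \emph{Mathematical Scattering Theory: General Theory}, Amer. Math. Soc., Providence, RI, 1992.

\end{thebibliography}
\end{document}
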